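\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\def\Tr{\mathop{\rm Tr}\nolimits}

\begin{document}

\title{Quantum Fluctuation Theorem without Access to the Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jarzynski equality and the Crooks theorem hold for a quantum system
at any strength of coupling to its environment, provided that the energy
of system and environment together is measured twice. We remove this
proviso for bounded driving forces. Let the supplied power be averaged
over the thermal time with a universal kernel and monitored by a detector
that sees only the system. Then the probability of no click yields the
free energy difference exactly, and the silent runs end in the exact final
Gibbs state. We also obtain a Crooks theorem for such records, which
contains the known one, and an exact equality for finitely many yes--no
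measurements on the system. Of the environment, only the temperature must
be known. No scheme with bounded duration and output is exact for all
environments: producing the weighted Gibbs state within an error
$\epsilon$ takes asymptotically at least a time
$(2\hbar\beta/\pi)\ln\ln(1/\epsilon)$, and this constant is sharp.
\end{abstract}
\maketitle

The Jarzynski equality \cite{Jarz97},
\begin{equation}
\langle e^{-\beta w}\rangle=e^{-\beta\Delta F},
\label{JE}
\end{equation}
turns a nonequilibrium experiment into a measurement of an equilibrium
quantity. A system that starts in equilibrium at inverse temperature
$\beta$ is driven between the times $t_0$ and $t_f$, and the work $w$ is
recorded in each run. The average returns the difference $\Delta F$ of the
free energies at the final and initial parameter values. Classically, $w$
is the time integral of the supplied power. It can be read from the
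trajectory of the driven coordinates, however strongly these are coupled
to a bath and however little is known about that bath \cite{HS,Jarz04}.

In quantum mechanics, Eq.~(\ref{JE}) rests on two projective energy
measurements \cite{Tasaki}. So does the Crooks theorem \cite{Crooks},
\begin{equation}
\frac{p_F(w)}{p_R(-w)}=e^{\beta(w-\Delta F)},
\label{FT}
\end{equation}
for the work distributions of a protocol and of its reverse. Campisi,
Talkner, and H\"anggi \cite{CTH} established both relations for
\begin{equation}
H(t)=H_S(t)+H_{SB}+H_B
\end{equation}
with an arbitrary bath Hamiltonian $H_B$ and coupling $H_{SB}$. Their
free energy is that of the open system,
\begin{equation}
e^{-\beta F_S(t)}=Z_S(t)=\frac{\Tr e^{-\beta H(t)}}{\Tr_B e^{-\beta H_B}}.
\label{FS}
\end{equation}
The energy to be measured, however, is that of system and bath together.
For most environments this is out of reach \cite{TH20}. Moreover, anyone
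who knows $H(t)$ well enough to measure it could in principle calculate
$\Delta F_S$ instead \cite{BS}.

Several ways around this difficulty have been explored. One is to make the
control itself quantum. An ancilla that superposes two protocols gives the
characteristic function of work \cite{Dorner,Mazzola}, also at strong
coupling \cite{CBKZH}, though at real arguments, whereas Eq.~(\ref{JE})
concerns the argument $i\beta$. Exact relations also hold for a quantum
work source \cite{Aberg}. With classical forces, thermodynamic integration
needs only system data (cf.\ Ref.~\cite{SE}), but requires equilibrium at
all intermediate parameter values. Exact identities of Feynman--Kac type
\cite{CM,ABC} have weights built from the Gibbs operator, which at strong
coupling involves the bath. Work statistics for no-click trajectories
\cite{MS} retain the two energy measurements.

Attempts that stay close to the classical experiment have lost the
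equality. Measuring the instantaneous power, projectively or weakly,
violates Eq.~(\ref{JE}) in general \cite{VWT}, and a single energy
measurement on the system gives a modified relation \cite{Sone}. Beyer and
Strunz \cite{BS} derived an operational theorem for unknown Hamiltonians.
It is an inequality and only bounds $\Delta F$. They interpret the gap as
a quantum disadvantage and leave an operational Crooks theorem open.

We show in this Letter that exact Jarzynski and Crooks relations can be
obtained with classical forces and measurements on the system alone, at
any coupling strength. The experimenter has to know $\beta$ and the
applied change of $H_S$, and nothing else. The power must be monitored
over a window that overlaps the protocol by the thermal time $\hbar\beta$
on either side. We also determine how short the window of any conceivable
scheme can be.

\emph{The Argument.}$-$ We set $\hbar=1$ and write $H_0=H(t_0)$,
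$H_f=H(t_f)$. The corresponding partition functions and Gibbs states are
$Y_0,Y_f$ and $\rho_0,\rho_f$. By Eq.~(\ref{FS}),
$Y_f/Y_0=e^{-\beta\Delta F_S}$ \cite{CTH}. The operator $H_0$ is any
self-adjoint operator with $Y_0<\infty$. The drive
$V(t)=H_S(t)-H_S(t_0)$ vanishes before $t_0$ and equals $V_f$ after $t_f$.
We assume that it is bounded and piecewise continuously differentiable in
norm, with total variation $D=\int\|dV\|<\infty$. Jumps are allowed.

A detector coupled to the system is specified by a rate operator
$R(t)\ge0$ on the system Hilbert space. In each interval $dt$ it either
clicks or stays silent, the Kraus operator of silence being $e^{-R\,dt/2}$
\cite{WM}. Silent runs therefore evolve under $H(t)-iR(t)/2$, and the
trace of the resulting state is their probability. Such evolutions have
been realized with superconducting qubits \cite{Naghiloo}.

We thus consider generators $H_0+A(t)$, where the system operator $A(t)$
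need not be Hermitian. Let $K(t,s)$ be the propagator and $\theta$ the unit
step. If $\ell_A=\int\|A(t)-\theta(t)V_f\|\,dt$ is finite, put
\begin{equation}
S[A]=\lim_{t\to\infty,\;s\to-\infty}e^{iH_ft}K(t,s)e^{-iH_0s}.
\end{equation}
The Dyson series in the interaction picture of $H_0+\theta(t)V_f$ shows
that the limit exists in norm and that
\begin{equation}
\|S[A]-S[A']\|\le e^{\ell_A+\ell_{A'}}\int\|A-A'\|\,dt .
\label{cont}
\end{equation}
This bound does not involve the bath. For Hermitian $A$, the operator
$S[A]$ is unitary.

The first step is to displace the time contour, a device known from the
theory of nonadiabatic transitions \cite{HP}. Call $A(z)$
\emph{admissible} in a horizontal strip if it is analytic inside, has
boundary values at almost every point of the edges, and obeys
$\|A(t+iy)-\theta(t)V_f\|\le\gamma(t)$ with an integrable $\gamma$ that
vanishes at infinity. Write $S_y=S[A(\cdot+iy)]$. For any two heights
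$y-\delta<y$ in the closed strip we claim that
\begin{equation}
S_{y-\delta}\,e^{-\delta H_0}=e^{-\delta H_f}\,S_y .
\label{shift}
\end{equation}

Take first two interior heights and a finite-dimensional Hilbert space.
The solutions of $i\partial_z\varphi=[H_0+A(z)]\varphi$ are single valued
in the strip. Going from $s+iy$ to $t+i(y-\delta)$ along either pair of
sides of a rectangle gives
\begin{equation}
K_{y-\delta}(t,s)\,J(s)=J(t)\,K_y(t,s),
\label{rect}
\end{equation}
where $J(t)$ propagates downward at real part $t$. In infinite dimensions,
Eq.~(\ref{rect}) holds with $A$ replaced by $\Pi A\Pi$, where $\Pi$
projects on finitely many eigenvectors of $H_0$. On each side of the
rectangle the free propagator is $e^{-iH_0\tau}$, or $e^{-H_0\tau}$ with
$0\le\tau\le\delta$, and hence bounded. The Dyson series then converge
uniformly in $\Pi$, and each term converges strongly as $\Pi\to1$. So
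Eq.~(\ref{rect}) holds in general. Now $J(s)\to e^{-\delta H_0}$ and
$J(t)\to e^{-\delta H_f}$ in norm for $s\to-\infty$ and $t\to\infty$.
Multiplying Eq.~(\ref{rect}) by $e^{iH_ft}$ on the left and $e^{-iH_0s}$
on the right, we obtain Eq.~(\ref{shift}). It extends to the edges by
Eq.~(\ref{cont}) and dominated convergence.

The actual protocol is not analytic. The second step is to place it on the
\emph{edge} of a strip, where it need not be. For $\alpha>0$ let
\begin{equation}
\begin{split}
\Theta_\alpha(z)&=\frac2\pi\arctan e^{\pi z/\alpha},\\
f_\alpha(t)&=\frac{2}{\pi\alpha}\ln\coth\frac{\pi|t|}{2\alpha}
=\frac{4}{\pi\alpha}\sum_{j\ {\rm odd}}\frac{e^{-j\pi|t|/\alpha}}{j}.
\end{split}
\label{kernel}
\end{equation}
The function $\Theta_\alpha$ is analytic for $|{\rm Im}\,z|<\alpha/2$.
The kernel $f_\alpha$ is a probability density with Fourier transform
$\hat f_\alpha(\omega)=\tanh(\alpha\omega/2)/(\alpha\omega/2)$. By the
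series, its weight outside $[-\tau,\tau]$ is at most $e^{-\pi\tau/\alpha}$.
One has
\begin{equation}
\begin{split}
\Theta_\alpha(t\mp i\alpha/2)&=\theta(t)\mp\tfrac{i\alpha}{2}f_\alpha(t),\\
|\Theta_\alpha(t+iy)-\theta(t)|&\le\tfrac{\alpha}{2}f_\alpha(t).
\end{split}
\label{edge}
\end{equation}
For $t<0$ both lines follow from the power series of the arctangent, and
for $t>0$ from $\Theta_\alpha(z)+\Theta_\alpha(-z)=1$. Consequently
\begin{equation}
A_\alpha(z)=\int\Theta_\alpha(z-s)\,dV(s)
\end{equation}
is admissible in $|{\rm Im}\,z|\le\alpha/2$. It is Hermitian on the real
axis, and on the edges it equals $V(t)\mp i\alpha L_\alpha(t)/2$, where
\begin{equation}
L_\alpha(t)=\int f_\alpha(t-s)\,dH_S(s).
\label{L}
\end{equation}
This is the power operator $\dot H_S$ with its \emph{explicit} time
dependence smoothed. No Heisenberg evolution enters, so $L_\alpha(t)$ acts
on the system alone and is fixed by the protocol.

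Now choose $\alpha=\beta$, $y=0$, and $\delta=\beta/2$. With
$S=S[V-i\beta L_\beta/2]$, Eq.~(\ref{shift}) reads
$Se^{-\beta H_0/2}=e^{-\beta H_f/2}S_0$, and $S_0$ is unitary. Multiplying
each side by its adjoint gives the central identity
\begin{equation}
S\rho_0S^\dagger=e^{-\beta\Delta F_S}\rho_f .
\label{main}
\end{equation}
To realize it, let $l(t)$ be the bottom of the spectrum of $L_\beta(t)$ and
let $w_0=\int l\,dt$, a known number. Run the given protocol while
monitoring the system with $R=\beta(L_\beta-l)$. The silent record has the
Kraus operator $e^{\beta w_0/2}S$, so its probability is
\begin{equation}
P=e^{\beta(w_0-\Delta F_S)} .
\label{JEs}
\end{equation}
This is the Jarzynski equality for a system observed without its
environment. It holds for every bath, coupling strength, and speed of
driving. By Eq.~(\ref{main}), the silent runs moreover leave system and
bath exactly in the state $\rho_f$. If the detector operates only within a
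time $\tau$ of the protocol, Eq.~(\ref{cont}) bounds the error of both
statements by a bath-independent multiple of $e^{-\pi\tau/\beta}$.

The Crooks theorem comes from the same identity (\ref{shift}). Let $A$ be
any function admissible in $|{\rm Im}\,z|\le\beta/4$, and decompose it as
\begin{equation}
A(t\mp i\beta/4)=V_\mp(t)\mp\tfrac{i\beta}{4}L_\mp(t)
\end{equation}
with Hermitian $V_\mp$ and $L_\mp$. Let $l_-$ be the bottom of the spectrum
of $L_-$, and $l_+$ the top of the spectrum of $L_+$. The forward experiment
starts in $\rho_0$ and uses the Hamiltonian $H_0+V_-$ and the rate
$\beta(L_--l_-)/2$. The reverse experiment starts in the time-reversed
$\rho_f$. At time $-t$ it uses the time-reversed images of $H_0+V_+(t)$ and
of the rate $\beta[l_+(t)-L_+(t)]/2$. As usual, this includes inverting
magnetic fields.

If $\vartheta$ denotes time reversal, the map
$O\mapsto\vartheta O^\dagger\vartheta^{-1}$ is linear and reverses the
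order of products. The silent record of the reverse experiment therefore
has the Kraus operator
$e^{-\beta\int l_+dt/4}\,\vartheta S_{\beta/4}^\dagger\vartheta^{-1}$. In
terms of the Hilbert--Schmidt norm, the two probabilities of silence are
\begin{equation}
\begin{split}
P_F&=e^{\beta\int l_-dt/2}\,\|S_{-\beta/4}\,e^{-\beta H_0/2}\|_2^2/Y_0,\\
P_R&=e^{-\beta\int l_+dt/2}\,\|e^{-\beta H_f/2}S_{\beta/4}\|_2^2/Y_f .
\end{split}
\label{PFPR}
\end{equation}
The norms agree by Eq.~(\ref{shift}). With the known number
$\bar w=\frac12\int(l_-+l_+)\,dt$ we arrive at
\begin{equation}
\frac{P_F}{P_R}=e^{\beta(\bar w-\Delta F_S)} .
\label{FTs}
\end{equation}
For $A=A_{\beta/2}$ one has $V_\pm=V$ and $L_\pm=L_{\beta/2}$, so that
Eq.~(\ref{FTs}) compares the given protocol with its exact reverse. For
$A(z)=A_\beta(z-i\beta/4)$ one has $P_R=1$ and recovers Eq.~(\ref{JEs}).

For bounded drives, the theorem of Ref.~\cite{CTH} is a further special
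case. Convolve $V$ with a narrow Gaussian, which makes it admissible in
every strip, and take $A(z)=V(z+i\beta/4-i\nu/2)$ with real $\nu$. By
Eq.~(\ref{shift}), lowering the contour by $\nu/2$ multiplies the amplitude
of a transition with total energy change $w$ by $e^{-\nu w/2}$. Apart from
the known prefactors in Eq.~(\ref{PFPR}), $P_F$ and $P_R$ are then the
averages $\langle e^{-\nu w}\rangle_F$ and
$\langle e^{-(\beta-\nu)w}\rangle_R$ of the two-measurement scheme. Hence
Eq.~(\ref{FTs}) becomes the Laplace transform of Eq.~(\ref{FT}). The
smoothing is removed with Eq.~(\ref{cont}).

Continuous monitoring and postselection can both be avoided. Before each
run, draw times $t_1<\dots<t_n$ from a Poisson process with rate
$r(t)=\beta\|L_\beta(t)\|$. Their mean number is
$\Lambda=\int r\,dt\le\beta D$. Run the protocol $V(t)$. At each $t_j$,
draw $x$ uniformly from $[-1,1]$ and test projectively whether
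$\beta L_\beta(t_j)/r(t_j)\le x$. Record $\xi_j=+1$ for yes and $\xi_j=-1$
for no.

If $\Pi_\pm$ are the two projectors, weighting the state with the outcome
produces an anticommutator \cite{MF},
\begin{equation}
\Pi_+\varrho\,\Pi_+-\Pi_-\varrho\,\Pi_-=\tfrac12\{\Pi_+-\Pi_-,\varrho\}.
\end{equation}
The average of $\Pi_+-\Pi_-$ over $x$ is $-\beta L_\beta/r$, and the
ordered times have the density $e^{-\Lambda}\prod_jr(t_j)$. Summing over
$n$, the state weighted with $\xi_1\cdots\xi_n$ is $e^{-\Lambda}$ times the
Dyson series of
$\dot\varrho=-i[H(t),\varrho]-\frac\beta2\{L_\beta,\varrho\}$. This is the
evolution generated by $S$, and the trace of Eq.~(\ref{main}) gives
\begin{equation}
\langle\xi_1\xi_2\cdots\xi_n\rangle=e^{-\Lambda}\,e^{-\beta\Delta F_S},
\label{parity}
\end{equation}
an empty product being $1$.

Because $\rho_0$ is stationary, every run is finite. A measurement falls
more than $\tau$ outside $[t_0,t_f]$ with probability at most
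$\beta De^{-\pi\tau/\beta}$. Since $|\Delta F_S|\le D$, a number
$e^{4\beta D}/\delta^2$ of runs determines $e^{-\beta\Delta F_S}$ without
bias and with relative standard error at most $\delta$, whatever the size
of the bath.

\emph{The Time Limit.}$-$ The tails of $f_\beta$ raise the question of
whether a better scheme could be exact within a fixed time. Let the system
be finite dimensional, with $V_f$ not a multiple of the identity. By a
scheme of duration $T$ we mean the following. An initially uncorrelated
apparatus acts on the system during $[0,T]$ in any way, including driving,
coherent control, measurement, and feedback. It does not act on the bath,
and its design does not depend on $H_B$ or $H_{SB}$. At the end it outputs
a number of modulus at most $M$. Let $\Phi(\rho_0)$ be the final state of
system and bath, weighted with this number and averaged over runs. The
errors in Eq.~(\ref{main}) and in its trace are
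\begin{equation}
\begin{split}
\epsilon_1&=\sup\|\Phi(\rho_0)-e^{-\beta\Delta F_S}\rho_f\|_1,\\
\epsilon_2&=\sup|\Tr\Phi(\rho_0)-e^{-\beta\Delta F_S}|\le\epsilon_1,
\end{split}
\end{equation}
with suprema over all baths and couplings.

A suitable protocol makes these errors doubly exponentially small. Take
$0<\kappa<\pi/\beta$ and, borrowing a function from numerical quadrature
\cite{TM}, set
\begin{equation}
A(z)=\tfrac12[1+\tanh(\sinh\kappa z)]\,V_f .
\end{equation}
For $|y|\le\beta/2$, the real part $\sinh\kappa t\cos\kappa y$ of
$\sinh\kappa z$ vanishes only at $t=0$, where $|\sinh\kappa z|<1$. The
strip is thus free of poles, and $A$ is admissible with
$\gamma(t)\propto\exp(-ce^{\kappa|t|})$, $c=\cos(\kappa\beta/2)$. Since $A$
is Hermitian on the real axis, Eq.~(\ref{main}) holds for $S_{-\beta/2}$.
Implement $A(t-i\beta/2)$ by a drive and a detector during $|t|\le T/2$
only, and output zero if the detector clicks. The weight needed for silent
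runs is bounded independently of $T$, and Eq.~(\ref{cont}) yields
\begin{equation}
\epsilon_1\le{\rm const}\times\exp(-c\,e^{\kappa T/2}).
\label{upper}
\end{equation}

Conversely, we now prove that every scheme obeys
\begin{equation}
\ln\frac1{\epsilon_k}\le C\,e^{k\pi T/2\beta}\ln(2+T/\beta),\qquad k=1,2,
\label{lower}
\end{equation}
where $C$ depends only on $\beta V_f$ and $M$. Set $\beta=1$. We write
$Q=C(1+T)^3$ and enlarge $C$ as needed. We may assume $\epsilon_k<1$, and
we fix any $\epsilon\in(0,1)$ with $\epsilon\ge\epsilon_k$.

A bath consisting of one two-level system suffices. Let $H_B=\omega N$ with
$N=|1\rangle\langle1|$ and real $\omega$. Pick eigenvectors
$|a\rangle,|b\rangle$ of $V_f$ whose eigenvalues differ by
$v=v_b-v_a\ne0$. Choose $H_{SB}$ so that
\begin{equation}
H_0=\omega N+g(X+X^\dagger),\quad X=|a1\rangle\langle b0|,
\end{equation}
with $|g|\le1$. Put $\mathcal E=\Phi(e^{-H_0})-e^{-H_f}$. Let $c_1(\omega)$
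be the coefficient of $g$ in $\langle a1|\mathcal E|b0\rangle$, and
$c_2(\omega)$ that of $g^2$ in $\Tr\mathcal E$. The $k$th of these
functions of $g$ is bounded by $\epsilon Y_0\le C\epsilon(1+e^{-\omega})$.
By Duhamel's formula, its third derivative is bounded by
$Q(1+e^{-\omega})$. Central differences with step $\epsilon^{1/3}$ then give
\begin{equation}
|c_k(\omega)|\le Q\,\epsilon^{1/3}(1+e^{-\omega}).
\label{ck}
\end{equation}

Next we determine the form of $c_k$. The term $-e^{-H_f}$ contributes
$\pm(e^{-v_b}-e^{-v_a-\omega})/(\omega-v)$. The input of $\Phi$ is, to
second order in $g$,
\begin{align}
e^{-H_0}\simeq{}&1-N+e^{-\omega}N
-g\,\frac{1-e^{-\omega}}{\omega}(X+X^\dagger)\nonumber\\
&+g^2\,\frac{\omega-1+e^{-\omega}}{\omega^2}X^\dagger X\nonumber\\
&+g^2\,\frac{1-(1+\omega)e^{-\omega}}{\omega^2}XX^\dagger .
\label{init}
\end{align}
If all records are counted as part of the apparatus, system and apparatus
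evolve at $g=0$ by a unitary $W(t)$ that does not depend on $\omega$. The
total evolution is $W(T)e^{-i\omega NT}$ times the time-ordered exponential
of $-ig[e^{i\omega t}W^\dagger(t)XW(t)+{\rm H.c.}]$.

Apart from Eq.~(\ref{init}), $\omega$ thus enters the contribution of
$\Phi$ only through a phase $e^{i\omega s}$. For $k=1$ a single $X$ acts at
some $t\in[0,T]$, and $s=t-T$. For $k=2$ one $X$ and one $X^\dagger$ act,
and $s$ is the difference of their times. Factors from Eq.~(\ref{init})
count as acting at $t=0$. In both cases $s$ ranges over an interval of
length $kT$ that contains $0$. Therefore
\begin{equation}
\omega^2(\omega-v)\,c_k(\omega)=G(\omega)+e^{-\omega}\tilde G(\omega),
\label{GG}
\end{equation}
where $G$ and $\tilde G$ have the form
$\sum_{j=0}^3\omega^j\int e^{i\omega s}d\mu_j(s)$. The measures $\mu_j$ are
supported in that interval and have total variation at most $C(1+T)^2$.
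Everything that $\Phi$ contributes to $G$ carries the factor $\omega-v$.
Hence $|G(v)|=v^2e^{-v_b}$, regardless of the scheme.

Let $\chi(\omega)=[\sin(\omega-v)/(\omega-v)]^5$. Then $\chi G$ and
$\chi\tilde G$ are integrable, and their Fourier transforms vanish outside
an interval $[t_-,t_+]$ of length $kT+10$. Define
\begin{equation}
\Psi=\frac{\chi\,(G-\tilde G)}{2\cosh(\omega/2)},\qquad
\eta=\frac{\chi\,(G+e^{-\omega}\tilde G)}{1+e^{-\omega}},
\end{equation}
so that
\begin{equation}
e^{-\omega/2}\Psi=\chi G-\eta,\qquad e^{\omega/2}\Psi=\eta-\chi\tilde G .
\label{edges}
\end{equation}
Equations (\ref{ck}) and (\ref{GG}) give
$\int|\eta|\,d\omega\le Q\epsilon^{1/3}$ and $\eta(v)=0$. In particular,
$\Psi_0=|\Psi(v)|=v^2e^{v/2-v_b}$ is a fixed positive number.

The transform $\psi(z)=\int\Psi(\omega)e^{i\omega z}d\omega$ is analytic
for $|{\rm Im}\,z|<1/2$, continuous up to the edges, and bounded by $Q$. By
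Eq.~(\ref{edges}), $|\psi|\le Q\epsilon^{1/3}$ on both edges outside
$[t_-,t_+]$. By Eq.~(\ref{edge}), the bounded harmonic function
\begin{equation}
m(z)={\rm Re}\,[\Theta_1(z-t_+)+\Theta_1(t_--z)]
\end{equation}
equals $1$ on that part of the edges and $0$ on the rest. The maximum
principle for the subharmonic function $\ln|\psi|$, in the form of the
two-constants theorem \cite{Ransford}, gives
$|\psi(z)|\le Q\epsilon^{m(z)/3}$. For real $t$, one of $t-t_+$ and $t_--t$
is at least $-(kT+10)/2$. Since $\arctan x\ge\pi x/4$ on $[0,1]$,
\begin{equation}
\sup_t|\psi(t)|\le Q\epsilon^{m_0/3},\qquad
m_0=\tfrac12e^{-\pi(kT+10)/2}.
\label{psiup}
\end{equation}

On the other hand, $|\Psi'|\le Q$. The average of $\Psi$ over a Gaussian
with center $v$ and standard deviation $\zeta=\Psi_0/2Q$ thus has modulus
at least $\Psi_0/2$. Written in terms of $\psi$, the same average has
modulus at most $\sup_t|\psi(t)|/(\sqrt{2\pi}\zeta)$. It follows that
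$\sup_t|\psi(t)|\ge\Psi_0^2/2Q$. Comparison with Eq.~(\ref{psiup}) yields
$\ln(1/\epsilon)\le(3/m_0)\ln(2Q^2/\Psi_0^2)$, which proves
Eq.~(\ref{lower}).

No scheme of bounded duration and output therefore satisfies the Jarzynski
equality for all baths. Equation (\ref{parity}) escapes this conclusion
because its runs, though finite, have no maximal length. With $\hbar$
restored, Eq.~(\ref{lower}) says that at fixed $M$
\begin{equation}
T\ge\Big[\frac{2\hbar\beta}{\pi}-o(1)\Big]\ln\ln\frac1{\epsilon_1}
\qquad(\epsilon_1\to0),
\label{time}
\end{equation}
and Eq.~(\ref{upper}) attains every larger coefficient for a suitable $M$.
If only $\epsilon_2$ has to be small, the best coefficient lies between
$\hbar\beta/\pi$ and $2\hbar\beta/\pi$. We have not closed this last gap.

\emph{Remarks.}$-$ The Hamiltonian of mean force is defined by
$e^{-\beta H^*(t)}=\Tr_Be^{-\beta H(t)}/\Tr_Be^{-\beta H_B}$ \cite{CTH}.
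The partial trace of Eq.~(\ref{main}) is
\begin{equation}
\Tr_B\,S\rho_0S^\dagger=e^{-\beta H^*(t_f)}/Z_S(t_0).
\label{HMF}
\end{equation}
Tomography of the system in the silent runs thus determines
$H^*(t_f)-F_S(t_0)$. No relaxation is invoked, and the bath may be a single
spin. In the formal classical limit $f_\beta$ becomes a delta function, and
a trajectory with work $w$ is silent with probability $e^{-\beta(w-w_0)}$.
Equation (\ref{JEs}) then turns into Eq.~(\ref{JE}), and Eq.~(\ref{HMF})
into the Feynman--Kac formula of Hummer and Szabo \cite{HS}.

As an example, let a field be switched on suddenly,
$V(t)=-h\sigma_z\theta(t)$ with $h>0$, for a spin in any environment.
Equation (\ref{parity}) prescribes measuring $\sigma_z$ at the rate
$\beta hf_\beta(t)$ and multiplying the outcomes. The mean of the product
is $e^{-\beta(h+\Delta F_S)}$.

This example also shows that the kernel is forced. Replace $f_\beta$ by any
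real, even, integrable kernel $\phi$ of unit integral, and take an isolated
spin with $H_0=\omega\sigma_x/2$. The linear response is
$\langle\sigma_z(t)\rangle=\beta h\hat f_\beta(\omega)(1-\cos\omega t)\theta(t)$,
and the symmetrized correlation is $\cos\omega t$. To second order in $h$,
\begin{equation}
\Tr S\rho_0S^\dagger=1+\tfrac12(\beta h)^2
\big[\hat f_\beta(1-\hat\phi)+\hat\phi^2\big],
\end{equation}
whereas $Y_f/Y_0=1+\frac12(\beta h)^2\hat f_\beta$. Agreement requires
$\hat\phi(\hat\phi-\hat f_\beta)=0$ for all $\omega$. Since $\hat\phi$ is
continuous, $\hat\phi(0)=1$, and $\hat f_\beta>0$, this means
$\phi=f_\beta$. The instantaneous power, $\hat\phi=1$, fails.

The kernel itself is known from Hastings' quantum belief propagation
\cite{Hastings}. That method also conjugates one Gibbs operator into
another, and it has been used to prepare thermal states of impurity models
\cite{Jiang}. Filter functions shifted to complex times likewise appear in
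Gibbs sampling \cite{CKG,CJLY}. In those constructions the filter
multiplies Heisenberg operators $e^{iHt}Ve^{-iHt}$, which act on the bath
and are implemented by simulating the total Hamiltonian in both directions
of time. What is new in Eq.~(\ref{main}) is that the filter acts on the
protocol, and that the natural forward motion of the unknown bath does the
rest.

For a monotonic protocol $V(t)=\lambda(t)V_f$ on a finite-dimensional
system, $w_0$ is the smallest eigenvalue $v_{\min}$ of $V_f$. The yield
(\ref{JEs}) is then the largest possible. Indeed, consider any
bath-independent procedure on the system whose success heralds $\rho_f$ for
every bath. On success it maps $e^{-\beta H_0}$ to $q\,e^{-\beta H_f}$ for
some $q$. Applying it to the direct sum of two baths shows that $q$ is the
same for both, and hence for all baths. For $H_{SB}=\mu V_f-H_S(t_0)$ with
$\mu\to\infty$ one has $\Delta F_S\to v_{\min}$. As the success probability
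$q\,e^{-\beta\Delta F_S}$ cannot exceed one, $q\le e^{\beta v_{\min}}$,
which is the value in Eq.~(\ref{JEs}).

Finally, $w_0$ and $\bar w$ are calibration constants. We do not assign a
value of work to each run, so the no-go theorems for such assignments
\cite{Perarnau,HI} do not apply. The work distribution of Ref.~\cite{CTH}
is nevertheless accessible. Since $S[V(\cdot-s)]=e^{iH_fs}S[V]e^{-iH_0s}$,
its characteristic function is
\begin{equation}
\langle e^{iuw}\rangle=\Tr\,S[V(\cdot-u/2)]\,\rho_0\,S[V(\cdot+u/2)]^\dagger .
\end{equation}
Drive the system with the mean of the two shifted protocols, and replace
$\beta L_\beta(t)$ by $V(t+u/2)-V(t-u/2)$ in the random measurements. The
derivation of Eq.~(\ref{parity}) then gives
$\langle e^{iuw}\rangle=e^{\Lambda}\langle(-i)^n\xi_1\cdots\xi_n\rangle$.
This is the quantity measured in Ref.~\cite{CBKZH}, obtained here without
an ancilla.

\emph{Conclusions.}$-$ For bounded driving, exact quantum fluctuation
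relations at strong coupling require neither measurements on the
environment nor a model of it. The free energy difference, the final
equilibrium state, and the Crooks symmetry can all be obtained from a
classically driven system and a detector attached to it. What quantum
mechanics demands in return is time: the observation must be spread over
the thermal scale $\hbar\beta$, and Eq.~(\ref{time}) sets the limit for any
apparatus.

\begin{thebibliography}{99}

\bibitem{Jarz97}
C.~Jarzynski, Phys. Rev. Lett. {\bf 78}, 2690 (1997).

\bibitem{HS}
G.~Hummer and A.~Szabo, Proc. Natl. Acad. Sci. USA {\bf 98}, 3658 (2001).

\bibitem{Jarz04}
C.~Jarzynski, J. Stat. Mech. (2004) P09005.

\bibitem{Tasaki}
H.~Tasaki, arXiv:cond-mat/0009244.

\bibitem{Crooks}
G.~E. Crooks, Phys. Rev. E {\bf 60}, 2721 (1999).

\bibitem{CTH}
M.~Campisi, P.~Talkner, and P.~H\"anggi, Phys. Rev. Lett. {\bf 102},
210401 (2009).

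\bibitem{TH20}
P.~Talkner and P.~H\"anggi, Rev. Mod. Phys. {\bf 92}, 041002 (2020).

\bibitem{BS}
K.~Beyer and W.~T. Strunz, Phys. Rev. Lett. {\bf 134}, 140403 (2025);
arXiv:2408.13417.

\bibitem{Dorner}
R.~Dorner {\it et al.}, Phys. Rev. Lett. {\bf 110}, 230601 (2013).

\bibitem{Mazzola}
L.~Mazzola, G.~De~Chiara, and M.~Paternostro, Phys. Rev. Lett. {\bf 110},
230602 (2013).

\bibitem{CBKZH}
M.~Campisi, R.~Blattmann, S.~Kohler, D.~Zueco, and P.~H\"anggi, New J.
Phys. {\bf 15}, 105028 (2013).

\bibitem{Aberg}
J.~{\AA}berg, Phys. Rev. X {\bf 8}, 011019 (2018).

\bibitem{SE}
P.~Strasberg and M.~Esposito, Phys. Rev. E {\bf 101}, 050101(R) (2020).

\bibitem{CM}
R.~Chetrite and K.~Mallick, J. Stat. Phys. {\bf 148}, 480 (2012).

\bibitem{ABC}
C.~Aron, G.~Biroli, and L.~F. Cugliandolo, SciPost Phys. {\bf 4}, 008
(2018).

\bibitem{MS}
M.~Malakar and A.~Silva, arXiv:2504.11664.

\bibitem{VWT}
B.~P. Venkatesh, G.~Watanabe, and P.~Talkner, New J. Phys. {\bf 17},
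075018 (2015).

\bibitem{Sone}
A.~Sone, Y.-X. Liu, and P.~Cappellaro, Phys. Rev. Lett. {\bf 125}, 060602
(2020).

\bibitem{WM}
H.~M. Wiseman and G.~J. Milburn, {\em Quantum Measurement and Control\/}
(Cambridge University Press, Cambridge, 2010).

\bibitem{Naghiloo}
M.~Naghiloo, M.~Abbasi, Y.~N. Joglekar, and K.~W. Murch, Nat. Phys.
{\bf 15}, 1232 (2019).

\bibitem{HP}
J.-T. Hwang and P.~Pechukas, J. Chem. Phys. {\bf 67}, 4640 (1977).

\bibitem{MF}
K.~Mitarai and K.~Fujii, Phys. Rev. Research {\bf 1}, 013006 (2019).

\bibitem{TM}
H.~Takahasi and M.~Mori, Publ. Res. Inst. Math. Sci. {\bf 9}, 721 (1974).

\bibitem{Ransford}
T.~Ransford, {\em Potential Theory in the Complex Plane\/} (Cambridge
University Press, Cambridge, 1995).

\bibitem{Hastings}
M.~B. Hastings, Phys. Rev. B {\bf 76}, 201102(R) (2007).

\bibitem{Jiang}
J.~Jiang, N.~Ju, O.~Parekh, C.~Rayudu, and A.~Zhao, arXiv:2610.02167.

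\bibitem{CKG}
C.-F. Chen, M.~J. Kastoryano, and A.~Gily\'en, arXiv:2311.09207.

\bibitem{CJLY}
H.~Chen, J.~Jiang, B.~Li, and L.~Ying, arXiv:2603.21595.

\bibitem{Perarnau}
M.~Perarnau-Llobet, E.~B\"aumer, K.~V. Hovhannisyan, M.~Huber, and
A.~Ac\'in, Phys. Rev. Lett. {\bf 118}, 070601 (2017).

\bibitem{HI}
K.~V. Hovhannisyan and A.~Imparato, Quantum {\bf 8}, 1336 (2024).

\end{thebibliography}
\end{document}
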